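# LOCAL TAIL BOUNDS BY INDUCTION ON THE DIMENSION

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of the local sub-Gaussian inequality of Devroye and Lugosi [*Ann. Probab.* **36** (2008) 143–159], with a smaller constant. One induction on the dimension replaces both hypercontractivity and Talagrand's variance inequality. The induction also works on $\{0,1,\ldots,r-1\}^n$, where it yields Talagrand's inequality as a consequence.

**1. Introduction.** A concentration inequality bounds the distance from a tail quantile of a random variable to its median. A local tail bound controls the distance between two tail quantiles. Let $X$ be uniform on $\{0,1\}^n$, let $x^{(i)}$ be $x$ with its $i$th bit flipped, and suppose that $f:\{0,1\}^n\to\mathbb R$ satisfies

$$\sum_{i=1}^n (f(x)-f(x^{(i)}))_+^2\le v\qquad\text{for all }x. \tag{1.1}$$

Write $B=\max_{x,i}|f(x)-f(x^{(i)})|$ and let $\mathbf Mf$ be the median of $f(X)$. The basic result of Devroye and Lugosi ([5], Theorem 2.1) is that for $b>a\ge\mathbf Mf$,

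$$b-a\le\sqrt{\frac{(72/5)\,v\,p}{\mathbf P\{f(X)\ge b\}\log(e^2/(2p))}},\qquad p=\mathbf P\{a<f(X)<b+B\}. \tag{1.2}$$

By monotonicity, $p$ may be replaced by the larger quantity $\mathbf P\{f(X)>a\}$.

Following Benjamini, Kalai and Schramm [2], they truncate $f$ and apply the variance inequality of Talagrand [13]; see also Boucheron, Lugosi and Massart [3], Chapter 9. Talagrand's inequality is obtained from hypercontractivity, through Fourier analysis or a semigroup (Cordero-Erausquin and Ledoux [4]). It can also be obtained from the logarithmic Sobolev inequality, through random restrictions (Kelman et al. [10]). A close substitute comes from applying the logarithmic Sobolev inequality to martingale differences (Falik and Samorodnitsky [6], Rossignol [12]). Each of these routes to (1.2) has three stages: a functional inequality, its conversion into a variance bound, and the truncation.

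Shorter arguments are known for parts of the result. Keller and Klein [9] bound the quantile gaps of linear functions using injections. Klartag and Sodin [11], in their work on polynomials, apply the logarithmic Sobolev inequality directly to $(f-a)_+$. Their argument gives the weaker form of (1.2), since the logarithm it produces is that of the whole tail $\mathbf P\{f(X)>a\}$.

Here we keep the truncation and replace the first two stages by one short induction. The truncated function changes only along edges that meet a set of probability $p$. This property passes to the two halves of the cube, and it alone improves the Efron–Stein inequality by a factor of order $\log(1/p)$. Up to a constant, that improvement follows from Talagrand's inequality and is implicit in [5]. Our contribution is its direct proof, which uses only the Cauchy–Schwarz inequality and elementary bounds on the logarithm.

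Section 2 contains the complete proof of (1.2). Section 3 treats the variants in [5]. Section 4, which is not needed for (1.2), extends the method to the $r$-ary cube.

**2. The local sub-Gaussian inequality.** Put $\psi(t)=t/\log(e^2/t)$ and $\psi(0)=0$. This function is increasing on $[0,1]$.

THEOREM 2.1. *Let $f$ satisfy (1.1), let $a<b$, and let $p=\mathbf P\{a<f(X)<b+B\}$. Then*

$$(b-a)^2\,\mathbf P\{f(X)\le a\}\,\mathbf P\{f(X)\ge b\}\le 4v\,\psi(p). \tag{2.1}$$

*In particular, if $a\ge\mathbf Mf$, then $\mathbf P\{f(X)\le a\}\ge1/2$, so (1.2) holds with $8$ in place of $72/5$ and $\log(e^2/p)$ in place of $\log(e^2/(2p))$.*

Say that a set $A$ *covers* a function $g$ if $g(x)=g(y)$ whenever $x,y\notin A$ differ in exactly one coordinate. Since the cube is connected, a function covered by the empty set is constant. Write

$$D(g)=\sum_{i=1}^n\mathbf E(g(X)-g(X^{(i)}))_+^2=\frac12\sum_{i=1}^n\mathbf E(g(X)-g(X^{(i)}))^2 .$$

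LEMMA 2.1. *If $A$ covers $g:\{0,1\}^n\to\mathbb R$ and $p=\mathbf P\{X\in A\}>0$, then*

$$\operatorname{Var}(g)\log(e^2/p)\le 4D(g).$$

PROOF. We use induction on $n$, the case $n=0$ being trivial. Fixing the last bit to be $j\in\{0,1\}$ gives a function $g_j$ on $\{0,1\}^{n-1}$, covered by the corresponding section $A_j$ of $A$. The two sections have probabilities $(1+u)p$ and $(1-u)p$ for some $u\in[-1,1]$. Let $\sigma_j$ be the standard deviation of $g_j$, and put $h=g_0-g_1$ and $L=\log(e^2/p)$. Then

$$\operatorname{Var}(g)=\frac{\sigma_0^2+\sigma_1^2}{2}+\frac{(\mathbf Eh)^2}{4},\qquad D(g)=\frac{D(g_0)+D(g_1)}{2}+\frac{\mathbf Eh^2}{2}.$$

We bound the two parts of the variance in turn.

The induction hypothesis and the inequality $\log(1+u)\le u-u^2/4$, valid on $(-1,1]$, give

$$L\sigma_0^2\le4D(g_0)+\sigma_0^2(u-u^2/4),\qquad L\sigma_1^2\le4D(g_1)+\sigma_1^2(-u-u^2/4).$$

(If $A_j$ is empty, then $\sigma_j=0$ and its inequality is trivial.) With $t=u(\sigma_0+\sigma_1)$, the two error terms add up to

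$$u(\sigma_0^2-\sigma_1^2)-\frac{u^2}{4}(\sigma_0^2+\sigma_1^2)\le t(\sigma_0-\sigma_1)-\frac{t^2}{8}\le2(\sigma_0-\sigma_1)^2\le2\,\mathbf Eh^2. \tag{2.2}$$

The last step is the triangle inequality for standard deviations.

Next, $h$ vanishes outside $A_0\cup A_1$, which has probability at most $2p$. By Cauchy–Schwarz and $pL\le p(1+1/p)\le2$,

$$L(\mathbf Eh)^2\le2pL\,\mathbf Eh^2\le4\,\mathbf Eh^2 .$$

Altogether, $L\operatorname{Var}(g)\le2D(g_0)+2D(g_1)+2\,\mathbf Eh^2=4D(g)$. □

PROOF OF THEOREM 2.1. Let $g=\min(\max(f,a),b)$ and $A=\{x:a<f(x)<b+B\}$. If $g(x)>g(x^{(i)})$, then $f(x)>a$ and $f(x^{(i)})<b$, so $x\in A$. Hence $A$ covers $g$, and

$$(g(x)-g(x^{(i)}))_+\le\mathbf 1_{x\in A}\,(f(x)-f(x^{(i)}))_+ .$$

By (1.1), $D(g)\le vp$, so the lemma gives $\operatorname{Var}(g)\le4v\psi(p)$. (If $p=0$, then $g$ is constant.) On the other hand, with $X'$ an independent copy of $X$,

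$$\operatorname{Var}(g)=\tfrac12\mathbf E(g(X)-g(X'))^2\ge(b-a)^2\,\mathbf P\{f(X)\le a\}\,\mathbf P\{f(X)\ge b\}.\qquad\square$$

To read the theorem in terms of quantiles, let $Q_\alpha=\inf\{z:\mathbf P\{f(X)\le z\}\ge\alpha\}$ and $a_k=Q_{1-2^{-k}}$.

COROLLARY 2.1. *If $f$ satisfies (1.1), then for $0<\delta<\gamma<1$ and $k=1,2,\ldots,$*

$$Q_{1-\delta}-Q_{1-\gamma}\le\sqrt{\frac{4v\gamma}{\delta(1-\gamma)\log(e^2/\gamma)}},\qquad a_{k+1}-a_k\le4\sqrt{\frac vk}.$$

PROOF. Take $a=Q_{1-\gamma}$ and $b=Q_{1-\delta}$, which we may assume to be distinct. The probabilities on the left of (2.1) are at least $1-\gamma$ and $\delta$, and $p\le\gamma$. For the second bound take $\gamma=2\delta=2^{-k}$ and use $(1-2^{-k})(2+k\log2)\ge k/2$. □

REMARK (*Origin of the induction*). The estimate (2.2) is a crude dual form of the two-point logarithmic Sobolev inequality of Gross [8]. Induction combined with the triangle inequality is a classical device on the cube; see [6] for related inductive proofs. The choice made here is to carry the variance and a covering set through the induction. The same set then controls both the variance within the two halves and the difference of their means, so no second stage is needed.

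**3. Other one-sided conditions.** The next statement contains the main inequalities of Theorems 2.3 and 3.1 of [5]. Its second part covers configuration functions and self-bounding functions.

THEOREM 3.1. *Let $f:\{0,1\}^n\to\mathbb R$ and $a<b$.*

(i) *If $\sum_i(f(x)-f(x^{(i)}))_-^2\le v$ for all $x$, then (2.1) holds with $p=\mathbf P\{a-B<f(X)<b\}$.*

(ii) *If $\sum_i(f(x)-f(x^{(i)}))_+^2\le\phi(f(x))$ for all $x$, where $\phi\ge0$ is nondecreasing, then (2.1) holds with $v=\phi(b+B)$ and $p=\mathbf P\{a<f(X)<b+B\}$.*

PROOF. For (i), apply Theorem 2.1 to $-f$ and the levels $-b<-a$. For (ii), note that the proof of Theorem 2.1 uses (1.1) only at points of $A$, where $\phi(f(x))\le\phi(b+B)$. □

As in Corollary 2.1, it follows that $a_{k+1}-a_k\le B+4\sqrt{v/k}$ in case (i), on taking $a=a_k+B$. In case (ii) we get $a_{k+1}-a_k\le4\sqrt{\phi(a_{k+1}+B)/k}$.

**4. The $r$-ary cube.** Now let $X$ be uniform on $\{0,1,\ldots,r-1\}^n$, with $r\ge2$. Let $x_{i,j}$ be $x$ with its $i$th coordinate increased by $j$ modulo $r$. Put $\Delta_if(x)=f(x)-\frac1r\sum_jf(x_{i,j})$ and

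$$\mathcal E(g)=\sum_{i=1}^n\|\Delta_ig\|_2^2=\frac1r\sum_{i,j}\mathbf E(g(X)-g(X_{i,j}))_+^2 .$$

THEOREM 4.1. *Suppose that*

$$\frac1r\sum_{i,j}(f(x)-f(x_{i,j}))_+^2\le v\qquad\text{for all }x, \tag{4.1}$$

*and let $B=\max_{x,i,j}|f(x)-f(x_{i,j})|$. Then (2.1) holds for all $a<b$, with $3+\log r$ in place of $4$.*

We also recover the $r$-ary form of Talagrand's inequality. In [5], Theorem 4.1, it is proved with constant $10\log(9r^3/2)$, using a hypercontractive estimate of Alon, Dinur, Friedgut and Sudakov [1].

THEOREM 4.2. *For every $f:\{0,1,\ldots,r-1\}^n\to\mathbb R$,*

$$\operatorname{Var}(f)\le(6+\log r)\sum_{i:\,\Delta_if\not\equiv0}\frac{\|\Delta_if\|_2^2}{1+\log(\|\Delta_if\|_2/\|\Delta_if\|_1)} .$$

Both theorems follow from the $r$-ary version of Lemma 2.1.

LEMMA 4.1. *If $A$ covers $g$ and $p=\mathbf P\{X\in A\}>0$, then*

$$\operatorname{Var}(g)\log(e^2/p)\le(3+\log r)\,\mathcal E(g).$$

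PROOF. Put $K=2+\log r$. In place of (2.2) we use

$$\sigma^2\log t\le s^2(t-1)+K(\sigma-s)^2\qquad(0<t\le r,\ \ \sigma,s\in\mathbb R). \tag{4.2}$$

With $\lambda=\log t$ and $y=\sigma-s$, the right side minus the left is $(e^\lambda-1-\lambda)s^2-2\lambda sy+(K-\lambda)y^2$. It therefore suffices to check that $(K-\lambda)(e^\lambda-1-\lambda)\ge\lambda^2$. For $\lambda\ge0$ the two factors are at least $2$ and $\lambda^2/2$. For $\lambda<0$, replacing $K$ by $2$ reduces the claim to $(2-\lambda)e^\lambda-2-\lambda\ge0$. This holds because the left side is nonincreasing and vanishes at $0$.

We now use induction on $n$, starting from $n=0$. Define $g_j$, $A_j$, $\sigma_j$ and $L$ as before, for $0\le j<r$. Let $A_j$ have probability $t_jp$, and put $m_j=\mathbf Eg_j$. With $J$ a uniform index, $\mathbf Et_J=1$, $t_j\le r$, and

$$\operatorname{Var}(g)=\mathbf E\sigma_J^2+\operatorname{Var}(m_J),\qquad\mathcal E(g)=\mathbf E\,\mathcal E(g_J)+\eta,\qquad\eta=\frac1{2r^2}\sum_{j,k}\|g_j-g_k\|_2^2 .$$

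The triangle inequality gives $(\sigma_j-\sigma_k)^2+(m_j-m_k)^2\le\|g_j-g_k\|_2^2$. Since $g_j-g_k$ vanishes outside $A_j\cup A_k$, Cauchy–Schwarz gives $(m_j-m_k)^2\le rp\|g_j-g_k\|_2^2$. Summing over $j,k$,

$$\operatorname{Var}(\sigma_J)+\operatorname{Var}(m_J)\le\eta,\qquad\operatorname{Var}(m_J)\le rp\,\eta. \tag{4.3}$$

By the induction hypothesis and (4.2) with $s=\mathbf E\sigma_J$,

$$L\sigma_j^2\le(K+1)\mathcal E(g_j)+s^2(t_j-1)+K(\sigma_j-s)^2 .$$

This also holds when $t_j=0$, since then $\sigma_j=0$ and $K\ge1$. Average over $j$, and use (4.3) together with $L=K+\log(1/(rp))\le K+1/(rp)$:

$$
\begin{aligned}
L\operatorname{Var}(g)&\le(K+1)\,\mathbf E\,\mathcal E(g_J)+K\operatorname{Var}(\sigma_J)+\Bigl(K+\frac1{rp}\Bigr)\operatorname{Var}(m_J)\\
&\le(K+1)\bigl(\mathbf E\,\mathcal E(g_J)+\eta\bigr)=(K+1)\,\mathcal E(g).\qquad\square
\end{aligned}
$$

PROOF OF THEOREM 4.1. Repeat the proof of Theorem 2.1 with $x_{i,j}$ in place of $x^{(i)}$. It shows that $A$ covers $g$ and that $\mathcal E(g)\le vp$. Now apply Lemma 4.1. □

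The proof of Theorem 4.2 combines the martingale decomposition of [6, 12] with the standard truncation that turns a Faber–Krahn inequality into a Nash inequality (see Grigor'yan [7]). We order the coordinates first, a device used in [6] for Friedgut's junta theorem.

PROOF OF THEOREM 4.2. Discard the coordinates on which $f$ does not depend. Put $\rho_i=\|\Delta_if\|_2/\|\Delta_if\|_1\ge1$ and $\ell_i=1+\log\rho_i\le\rho_i$, and relabel so that $\ell_1\le\cdots\le\ell_n$. The martingale differences of $f$ are $d_i=\mathbf E[\Delta_if\mid X_1,\ldots,X_i]$. Thus $\operatorname{Var}(f)=\sum_i\|d_i\|_2^2$ and $\|d_i\|_1\le\|\Delta_if\|_1$.

Fix $i$, and let $t=\|\Delta_if\|_2$ and $g=(|d_i|-t)_+$. The support of $g$ covers $g$, and by Markov's inequality it has probability at most $1/\rho_i$. Also $\mathcal E(g)\le\mathcal E(d_i)$, because $g$ is a 1-Lipschitz function of $d_i$. Since $d_i^2\le g^2+2t|d_i|$ and $(\mathbf Eg)^2\le t\|\Delta_if\|_1$, Lemma 4.1 gives

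$$\|d_i\|_2^2\le\operatorname{Var}(g)+3t\|\Delta_if\|_1\le\frac{(3+\log r)\,\mathcal E(d_i)+3\|\Delta_if\|_2^2}{\ell_i}. \tag{4.4}$$

We have $\Delta_jd_i=0$ for $j>i$, and $\ell_j\le\ell_i$ for $j\le i$. Moreover, $\Delta_j$ commutes with averaging over coordinates, so $\Delta_jd_1,\ldots,\Delta_jd_n$ are the martingale differences of the centered function $\Delta_jf$. Hence

$$\sum_i\frac{\mathcal E(d_i)}{\ell_i}\le\sum_j\frac1{\ell_j}\sum_i\|\Delta_jd_i\|_2^2=\sum_j\frac{\|\Delta_jf\|_2^2}{\ell_j}.$$

Summing (4.4) over $i$ completes the proof. □

REMARK (*The one-sided hypothesis*). In [5], the $r$-ary tail bounds are stated under a bound on $\sum_i(\Delta_if)_+^2$ or $\sum_i(\Delta_if)_-^2$, with a loss of order $\sqrt{\log r}$. For large $r$ these hypotheses are too weak, which is why we use (4.1). Indeed, let $f$ count the zero coordinates of $x$. Then $|\Delta_if|\le1$ and $\sum_i(\Delta_if)_-^2\le v=n/r^2$. By the central limit theorem, $a_2-a_1\sim z\sqrt{(r-1)v}$ as $n\to\infty$, where $z$ is the upper quartile of the standard normal law. This contradicts Corollary 4.1 of [5] when $r$ is large, and $-f$ is a counterexample for the positive parts.

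The applications of that corollary to spanning trees and assignments are not affected. There the cost can be raised only by changing one of the at most $m$ weights in a fixed optimal solution, and then by at most the truncation level $\delta_m$. So $-f$ satisfies (4.1) with $v=m\delta_m^2$, and Theorem 4.1 gives $a_{k+1}-a_k\le\delta_m+2\sqrt{(3+\log r)v/k}$, which is stronger than the estimate used there.
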